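\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\git}{/\!\!/}
\newcommand{\one}{\textup{(i)}}
\newcommand{\two}{\textup{(ii)}}
\newcommand{\three}{\textup{(iii)}}
\newcommand{\four}{\textup{(iv)}}
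\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\RGamma}{\mathbf{R}\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\tp}{top}

\title{Tilting Bundles on Quiver Moduli with a Repeated Arrow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Craw constructed a tilting bundle on the moduli space of representations of an acyclic quiver for one special chamber of stability conditions, where the space is a tower of Grassmann bundles. We construct tilting bundles in other chambers, which may be separated from a tower by arbitrarily many flips, provided that one arrow between two vertices of dimension one is repeated sufficiently often. For an arbitrary acyclic quiver we remove all sign conditions on the stability parameter at the two ends of that arrow. If the vertices of dimension at least two span a union of Dynkin quivers, we treat every chamber. Both statements follow from a general theorem on GIT quotients in which one character is repeated. That theorem also applies to toric varieties and to Borel constructions.
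\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a finite acyclic quiver and $r$ a dimension vector. Call a weight $\theta$ with $\theta(r)=0$ \emph{generic} if $\theta(e)\neq 0$ for every dimension vector $0<e<r$. The fine moduli space $\M_\theta(Q,r)$ of $\theta$-stable representations is then empty or a smooth projective variety \cite{King}. If $Q$ has a unique source $0$, with $r_0=1$, and $\theta_i>0$ for all $i\neq 0$, one obtains the quiver flag varieties. Craw \cite[Theorem~1.2]{Craw} proved that these carry tilting bundles, in support of the conjecture of King \cite{King2} that smooth complete quotients of open subsets of representations of reductive groups do so.

Craw's proof uses the fact that a quiver flag variety is a tower of Grassmann bundles. Varying $\theta$ produces flips, which destroy this structure. Exceptional sequences can be carried across a flip, but their members become complexes with higher Ext groups between them. Our main goal is to recover a tilting bundle after any number of flips, when one arrow has large multiplicity.

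Fix distinct vertices $0$ and $v$ of $Q$ with $r_0=r_v=1$ and with no path from $v$ to $0$. We make no assumption on the sources of $Q$. Let $Q[N]$ be the quiver obtained by adding $N$ arrows from $0$ to $v$.

\begin{theorem}
\label{thm:quiver}
There is an integer $N_0$, depending on $Q$, $r$, $0$ and $v$, with the following property. Let $N\geq N_0$, let $\theta$ be generic, and assume that one of these conditions holds:
\begin{enumerate}
\item[\one] $\theta_i>0$ for all $i\notin\{0,v\}$; or
\item[\two] the vertices $i$ with $r_i\geq 2$ span a disjoint union of Dynkin quivers.
\end{enumerate}
Then $\M_\theta(Q[N],r)$ has a tilting bundle whenever it is nonempty.
\end{theorem}

In \one\ the quiver and the remaining dimensions are arbitrary, and Craw's theorem covers the range $\theta_v>0$. In \two\ the chamber is arbitrary; this includes the toric case $r=(1,\dots,1)$. The varieties obtained need not be Grassmann bundles or blowups: in Example~\ref{exa:small} every extremal contraction is small. Thus they are not reached by the results on bundles of Costa--Mir\'o-Roig \cite{CM} and Novakovi\'c \cite{Nov}, nor by the blowup theorem of Bakhtary \cite{Bak}. The rank of the group is unrestricted, whereas Halpern-Leistner--Kemboi \cite{HLK} work in rank two. For a large class of quiver moduli, Belmans--Brecan--Franzen--Petrella--Reineke \cite{BBFPR} showed that the universal bundle has no higher self-extensions, but that bundle rarely generates the derived category.

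\medskip

Theorem~\ref{thm:quiver} is a case of a general result. Let a reductive group $G$ act on a smooth variety $V$ that is projective over an affine variety, let $\sA$ be an ample linearised line bundle, and let $\chi$ be a character of $G$. For $N\geq 0$, let $G$ act on $\Aff^N$ through $\chi$ and set
\[
V_N:=V\times\Aff^N,\qquad X_N:=V_N\git_{\!\sA}\, G.
\]
Scaling the last coordinate defines an action of $\Gm$ on $X_1$. It fixes the subvariety $X_0$, which may be empty.

\begin{theorem}
\label{thm:main}
Assume that $X_1$ is nonempty and projective, and that $G$ acts freely on the semistable locus of $V_1$. If each component of the fixed locus of $\Gm$ in $X_1\setminus X_0$ has a full exceptional sequence containing a line bundle, then $X_N$ has a tilting bundle for all sufficiently large $N$.
\end{theorem}

The sequences in the hypothesis need not be strong, and their other members may be arbitrary complexes. This makes the hypothesis easy to check in two further situations.

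\begin{corollary}
\label{coro:other}
The following varieties have tilting bundles for all sufficiently large $N$:
\begin{enumerate}
\item[\one] the toric variety obtained from the GIT presentation of any smooth projective toric variety by adding $N$ copies of any one Cox variable;
\item[\two] the bundle $\big(Y\times(\Aff^N\setminus 0)\big)/\Gm$ over $\mathbb{P}^{N-1}$, for any smooth projective variety $Y$ on which $\Gm$ acts with finitely many fixed points.
\end{enumerate}
\end{corollary}

These results do not settle King's conjecture for all fine quiver moduli. We need $N$ to be large, and the bound is not explicit because it comes from Serre vanishing. Our tilting bundles are also less explicit than Craw's. Some loss of this kind is to be expected, since line bundles do not suffice even on toric varieties \cite{HP06,Efimov}.

The proof rests on a criterion that compares the cohomological degrees of each member of an exceptional sequence with those of its dual. Using the windows of Halpern-Leistner \cite{HL}, we build a full exceptional sequence on $X_N$ in which the contributions of the different flips are interleaved. All its members are twists of finitely many complexes, and it contains many powers of an ample line bundle. The Koszul complex on the $N$ new coordinates shows that only boundedly many members fail the criterion. We repair these by mutating them past the ample line bundles.

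The criterion is recalled in Section~\ref{sec:criterion}. Section~\ref{sec:sequences} constructs the exceptional sequences, and Section~\ref{sec:tilting} proves Theorem~\ref{thm:main} and Corollary~\ref{coro:other}. Section~\ref{sec:quivers} verifies the hypothesis for quivers and proves Theorem~\ref{thm:quiver}.

\medskip

\noindent\textbf{Notation and conventions:} We work over $\CC$. We write $D(X)$ for the bounded derived category of coherent sheaves on a variety or quotient stack $X$, and all functors are derived. For a complex $F$, let $\tp(F)$ be the largest $i$ with $\mathscr{H}^i(F)\neq 0$, with $\tp(0)=-\infty$. This is also the largest degree that occurs in a fibre of $F$. An object is \emph{built from} a list of objects if it is an iterated extension of them, without further shifts. As in \cite{Craw}, a representation is $\theta$-stable if $\theta$ vanishes on it and is positive on its nonzero proper subrepresentations.

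\section{Exceptional sequences and tilting bundles}
\label{sec:criterion}

Let $(E_1,\dots,E_n)$ be a full exceptional sequence on a smooth projective variety $X$. The \emph{dual} $E_j^\dagger$ of $E_j$ is obtained from $E_j$ by applying the left mutations $F\mapsto\Cone\big(\RHom(E_i,F)\otimes E_i\to F\big)$ for $i=j-1,\dots,1$; see \cite{Bondal}. It is characterised by
\begin{equation}
\label{eqn:dual}
\RHom(E_i,E_j^\dagger)=\begin{cases}\CC&\text{if }i=j,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Every $F\in D(X)$ is built from the objects $\RHom(E_j,F)\otimes E_j^\dagger$.

The next lemma follows by induction from Bakhtary's criterion \cite[Theorem~3.1]{Bak}. The construction goes back to universal extensions and the gluing of silting objects \cite{HP14,LVY}. We include the short proof.

\begin{lemma}
\label{lem:criterion}
If $\tp(E_j^\vee)+\tp(E_j^\dagger)\leq 0$ for all $j$, then $X$ has a tilting bundle.
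\end{lemma}

\begin{proof}
After shifting each $E_j$, we may assume that $\tp(E_j^\vee)\leq 0$ and $\tp(E_j^\dagger)\leq 0$. Start with $F=E_j$ and, for $i=j-1,\dots,1$ in turn, replace $F$ by the cone of the evaluation map
\[
\bigoplus_{p>0}\Hom(E_i[-p],F)\otimes E_i[-p]\longrightarrow F.
\]
This kills the positive-degree part of $\RHom(E_i,F)$ and leaves $\RHom(E_{i'},F)$ unchanged for $i'>i$. Let $\sT$ be the sum over $j$ of the resulting objects. It generates $D(X)$, it is built from objects $E_i[-p]$ with $p\geq 0$, and $\RHom(E_i,\sT)$ lies in nonpositive degrees for all $i$. Hence $\Hom(\sT,\sT[p])=0$ for $p>0$, and $\tp(\sT^\vee)\leq 0$. Since $\sT$ is also built from the objects $\RHom(E_i,\sT)\otimes E_i^\dagger$, we have $\tp(\sT)\leq 0$. So every fibre of $\sT$ lies in degree zero, and $\sT$ is a vector bundle.
\end{proof}

\section{Exceptional sequences from a torus action}
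\label{sec:sequences}

In this section and the next we assume the hypotheses of Theorem~\ref{thm:main}. We first present $X_N$ as a quotient by $\Gm$, and then construct exceptional sequences on it and estimate their duals.

Let $z_1,\dots,z_N$ be the coordinates on $\Aff^N$. The invariant sections of $\sA^m$ on $V_N$ are spanned by products $\sigma f$, where $f$ is a form of degree $j\geq 0$ in the $z_i$ and $\sigma$ is an invariant section of $\sA^m\otimes\chi^{-j}$ on $V$. Consequently there are open sets $U_0\subseteq U\subseteq V$ such that, for every $N$, the semistable locus of $V_N$ is
\[
(U_0\times\Aff^N)\cup\big(U\times(\Aff^N\setminus 0)\big).
\]
The group $G$ acts freely on this locus, and the invariant functions on $V_N$ are constant, because both statements hold for $N=1$. Thus $X_N$ is smooth and projective, and $\sA$ descends to an ample line bundle on it.

Set $Y:=X_1\setminus X_0=(U\times\Gm)/G$, with the action $t\cdot[x,u]=[x,t^{-1}u]$. Letting $\Gm$ scale $\Aff^N$, we have
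\[
\Y_N:=[(Y\times\Aff^N)/\Gm]\cong[(U\times\Aff^N)/G].
\]
We use the same symbol for an object on $\Y_0$ and its pullback to $\Y_N$. Let $\ell$ be the line bundle given by $\chi$, so that each $z_i$ is a section of $\ell$.

Let $Z_1,\dots,Z_h$ be the components of the fixed locus in $Y$. Let $S_q^+$ and $S_q^-$ be the sets of points with limit in $Z_q$ as $t\to 0$ and as $t\to\infty$ respectively. The invariant neighbourhood $(U_0\times\Aff^1)/G$ of $X_0$ in $X_1$ is a line bundle over $X_0$. It follows that no point of $Y$ tends to $X_0$ as $t\to 0$, and that $[x,u]$ tends to $X_0$ as $t\to\infty$ exactly when $x\in U_0$. Therefore
\[
Y=\bigsqcup_q S_q^+,\qquad X_N=\Big[\Big((Y\times\Aff^N)\setminus\bigsqcup_q (S_q^-\times 0)\Big)\Big/\Gm\Big]\subseteq\Y_N.
\]
By Bia{\l}ynicki-Birula \cite{BB}, $S_q^+$ and $S_q^-$ are affine space bundles over $Z_q$ that meet transversally along $Z_q$. Order the components by the weights of an ample line bundle on $X_1$. Then we may assume that $Y_q:=\bigcup_{p\leq q}S_p^+$ is open, that $\bigcup_{p\leq q}S_p^-$ is closed, and that $S_p^+\cap S_q^-=\varnothing$ for $p>q$.

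The restriction of $F\in D(\Y_N)$ to $Z_q\times 0$ splits as $\bigoplus_w F_w\otimes\ell^w$ with $F_w\in D(Z_q)$. The integers $w$ with $F_w\neq 0$ are the \emph{weights} of $F$ at $Z_q$. Define $\eta,\xi,\alpha\in\ZZ^h$ as follows:
\begin{itemize}
\item $\eta_q\geq 0$ is the weight of the determinant of the conormal bundle of $S_q^+$ in $Y$;
\item $\xi_q\geq 0$ is the weight of the determinant of the normal bundle of $S_q^-$ in $Y$;
\item $\alpha_q$ is the weight of $\sA$.
\end{itemize}
We have $\eta_1=0$ and $\eta_q>0$ for $q>1$. Moreover $\alpha_q>0$ for all $q$. Indeed, a point of $Z_q$ lies over $U\setminus U_0$, so some section of $\sA^m\otimes\ell^{-j}$ with $m,j>0$ is nonzero there, and then $m\alpha_q=j$. The weight vector of $\ell$ is $\bone=(1,\dots,1)$.

For $s\in\ZZ^h$, define full subcategories of $D(\Y_N)$ by
\begin{align*}
D_{\geq s}&:=\{F:\text{the weights of $F$ at each $Z_q$ are }\geq s_q\},\\
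D_{<s}&:=\{F:\text{the weights of $F$ at each $Z_q$ are }<s_q+\eta_q\}.
\end{align*}
We need the following results of Halpern-Leistner \cite[Theorem~2.10 and Section~3]{HL}, applied to the strata $S_q^+\times\Aff^N$ and to the strata $S_q^-\times 0$. All complexes are equivariant.

\begin{proposition}[Halpern-Leistner]
\label{prop:HL}
Let $N\geq 0$.
\begin{enumerate}
\item[\one] There is a semiorthogonal decomposition $D(\Y_N)=\langle D_{<s},D_{\geq s}\rangle$.
\item[\two] For each $p>q$ choose an interval of $\eta_p$ consecutive integers. Restriction to $Y_q\times\Aff^N$ is an equivalence from the category of complexes whose weights at these $Z_p$ lie in the chosen intervals. The same holds for restriction from $Y$ to $Y\setminus\bigcup_{p<q}S_p^-$, using intervals of $\xi_p$ integers for $p<q$.
\item[\three] Pulling $E\otimes\ell^w$ back to $S_q^+\times\Aff^N$ and pushing it forward identifies $D(Z_q)$ with the category of complexes on $Y_q\times\Aff^N$ that are supported on $S_q^+\times\Aff^N$ and have weights in $[w,w+\eta_q]$.
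\item[\four] Suppose that at each $Z_q$, any weight of $F$ minus any weight of $F'$ is less than $\xi_q+N$. Then $\RHom_{\Y_N}(F,F')\cong\RHom_{X_N}(F,F')$. Moreover, restriction to $X_N$ is an equivalence from the category of complexes with weights in $[0,\xi_q+N)$ at each $Z_q$.
\end{enumerate}
\end{proposition}

The last statement says that
\begin{equation}
\label{eqn:window}
D(X_N)\cong D_{\geq 0}\cap D_{<\delta_N},\qquad\text{where }\delta_N:=N\bone+\xi-\eta.
\end{equation}
Write $\beta_{\geq}F\to F\to\beta_{<}F$ for the triangle given by \one\ with $s=0$. Pullback from $\Y_0$ to $\Y_N$ preserves weights, so it commutes with $\beta_{\geq}$ and $\beta_{<}$.

Let $s'$ be obtained from $s$ by adding $1$ to the $q$th coordinate. We call this a \emph{step in direction $q$}. An object of $D_{\geq s}\cap D_{<s'}$ vanishes over $Y_{q-1}$, by \one\ applied to $Y_{q-1}$. Parts \two\ and \three, with $w=s_q$, therefore give an equivalence
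\[
\Delta_{s,q}\colon D(Z_q)\longrightarrow D_{\geq s}\cap D_{<s'},
\]
which is compatible with pullback from $\Y_0$ to $\Y_N$.

The opposite strata give a second object $\nabla_{s,q}(E)\in D(\Y_0)$ for each $E\in D(Z_q)$. Let $\mathscr{N}$ be the normal bundle of $S_q^+$ restricted to $Z_q$. Pull back
\[
E\otimes\ell^{s_q}\otimes\det\mathscr{N}^\vee[\operatorname{rank}\mathscr{N}]
\]
to $S_q^-$, and push it forward to $Y\setminus\bigcup_{p<q}S_p^-$. Then use \two\ to extend it to $Y$ with weights in $[s_p+\eta_p-\xi_p,s_p+\eta_p)$ for $p<q$. The result is supported on $\bigcup_{p\leq q}S_p^-$. Computing its weights at $Z_q$ with the Koszul complex, we see that for every $p$,
\begin{equation}
\label{eqn:nablaweights}
\text{the weights of $\nabla_{s,q}(E)$ at $Z_p$ lie in }[s_p+\eta_p-\xi_p,\;s'_p+\eta_p).
\end{equation}
These two constructions are analogous to stable envelopes for opposite chambers \cite{Okounkov}, and they satisfy the same kind of duality.

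\begin{lemma}
\label{lem:pairing}
On $\Y_0$ we have $\RHom(F,\nabla_{s,q}(E))=0$ if $F\in D_{<s}$ or $F\in D_{\geq s'}$, and
\[
\RHom\big(\Delta_{s,q}(E'),\nabla_{s,q}(E)\big)\cong\RHom_{Z_q}(E',E).
\]
\end{lemma}

\begin{proof}
By \eqref{eqn:nablaweights} we have $\nabla_{s,q}(E)\in D_{<s'}$, which settles the case $F\in D_{\geq s'}$. If $F\in D_{<s}$, then \eqref{eqn:nablaweights} and Proposition~\ref{prop:HL}\four\ allow us to compute on $X_0$, where $\nabla_{s,q}(E)$ vanishes. Finally, the supports of $\Delta_{s,q}(E')$ and $\nabla_{s,q}(E)$ meet only in $Z_q$. Near $Z_q$, the dual of $\Delta_{s,q}(E')$ is the pushforward of a complex on $S_q^+$ whose restriction to $Z_q$ is $E'^\vee\otimes\ell^{-s_q}\otimes\det\mathscr{N}[-\operatorname{rank}\mathscr{N}]$. By transversality, its tensor product with $\nabla_{s,q}(E)$ is the pushforward of $E'^\vee\otimes E$ from $Z_q$.
\end{proof}

A \emph{path} is a finite sequence of consecutive steps in $\ZZ^h$, together with a full exceptional sequence on $Z_q$ for each step in direction $q$. For $s\leq s'\leq s''$, Proposition~\ref{prop:HL}\one\ gives
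\[
D_{\geq s}\cap D_{<s''}=\langle D_{\geq s}\cap D_{<s'},\;D_{\geq s'}\cap D_{<s''}\rangle.
\]
Hence a path from $0$ to $\delta$ determines a full exceptional sequence $(\Delta_j)$ in $D_{\geq 0}\cap D_{<\delta}$, consisting of the objects $\Delta_{s,q}(E)$ taken in order. If $\Delta_j=\Delta_{s,q}(E)$, we put $\nabla_j:=\nabla_{s,q}(E^\dagger)$ and
\[
c_j:=\max\big\{0,\;\min_p(s_p+\eta_p-\xi_p)\big\}.
\]
By Lemma~\ref{lem:pairing}, the $\Delta_i$ and $\nabla_j$ satisfy the relations \eqref{eqn:dual} on $\Y_0$.

Let $L$ be a line bundle on $\Y_0$. We can \emph{translate} a path by $L$: add the weight vector of $L$ to each of its points, and tensor each chosen sequence with the line bundle underlying $L|_{Z_q}$. This tensors every $\Delta_j$ and $\nabla_j$ with $L$.

Choose $b>0$ with $b\bone\geq\alpha$ and $b\bone\geq\eta$. Fix four \emph{basic paths}, starting at $0$ and ending at
\[
\alpha,\qquad b\bone-\alpha,\qquad\bone,\qquad b\bone+\xi-\eta.
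\]
We require the first to begin with a step in direction $1$ whose sequence contains $\sO_{Z_1}$. This is possible by hypothesis, after a twist. The structure sheaf of $\Y_0$ satisfies the weight conditions for that step, so $\Delta_{0,1}(\sO_{Z_1})=\sO$. Fix $a\geq 1$ such that all the objects $\Delta_j$, $\Delta_j^\vee$ and $\nabla_j$ of the basic paths have cohomology in degrees $[-a,a]$. The same bound then holds for any concatenation of translates of basic paths.

\begin{lemma}
\label{lem:truncation}
Every $F\in D(\Y_0)$ satisfies $\tp(\beta_{<}F[-1])\leq\tp(F)+2a$.
\end{lemma}

\begin{proof}
For large $n$ we have $\beta_{\geq}F\in D_{\geq 0}\cap D_{<n\bone}$. Join $0$ to $n\bone$ by translates of the third basic path. Then $\beta_{\geq}F$ is built from objects $\Delta_j\otimes M_j$, where the $M_j$ are graded vector spaces. Lemma~\ref{lem:pairing} gives
\[
M_j^\vee\cong\RHom(\beta_{\geq}F,\nabla_j)\cong\RHom(F,\nabla_j),
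\]
which lies in degrees at least $-a-\tp(F)$. Thus $\tp(\beta_{\geq}F)\leq\tp(F)+2a$. The claim follows from the triangle $F[-1]\to\beta_{<}F[-1]\to\beta_{\geq}F$.
\end{proof}

\begin{proposition}
\label{prop:depth}
Consider a path from $0$ to $\delta_N$ made of translates of basic paths. The resulting full exceptional sequence $(\Delta_j)$ on $X_N$ satisfies
\[
\tp(\Delta_j^\dagger)\leq 3a-c_j.
\]
\end{proposition}

\begin{proof}
Let $B_j$ be the pushforward of $\nabla_j$ along the zero section $\Y_0\to\Y_N$. Using Proposition~\ref{prop:HL}\four, then $\Delta_i\in D_{\geq 0}$, and then adjunction, we obtain
\[
\RHom_{X_N}(\Delta_i,\beta_{\geq}B_j)\cong\RHom_{\Y_N}(\Delta_i,\beta_{\geq}B_j)\cong\RHom_{\Y_N}(\Delta_i,B_j)\cong\RHom_{\Y_0}(\Delta_i,\nabla_j).
\]
Hence $\Delta_j^\dagger\cong\beta_{\geq}B_j|_{X_N}$. The support of $B_j$ is disjoint from $X_N$, so
\[
\Delta_j^\dagger\cong\beta_{<}B_j[-1]\big|_{X_N}.
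\]
The Koszul complex on $z_1,\dots,z_N$ shows that $B_j$ is built from copies of $\nabla_j\otimes\ell^{-i}[i]$ for $0\leq i\leq N$. For $i<c_j$ these lie in $D_{\geq 0}$ by \eqref{eqn:nablaweights}, so $\beta_{<}$ kills them. For $i\geq c_j$, Lemma~\ref{lem:truncation} shows that their contribution to $\beta_{<}B_j[-1]$ lies in degrees at most $3a-i$.
\end{proof}

\section{Construction of the tilting bundle}
\label{sec:tilting}

By Proposition~\ref{prop:depth}, the inequality of Lemma~\ref{lem:criterion} holds as soon as $c_j\geq 4a$. We now repair the remaining objects by mutation. For a line bundle $L$ on $\Y_0$ and a complex $F$ on $\Y_N$, set
\[
C_L(F):=\Cone\big(\RGamma(\Y_N,F\otimes L)\otimes L^{-1}\longrightarrow F\big).
\]
If $F$ is pulled back from $\Y_0$ and $W$ denotes the span of $z_1,\dots,z_N$, then
\begin{equation}
\label{eqn:sections}
\RGamma(\Y_N,F)=\bigoplus_{j\geq 0}\RGamma(\Y_0,F\otimes\ell^{-j})\otimes\Sym^jW.
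\end{equation}
This is finite dimensional for large $N$ by Proposition~\ref{prop:HL}\four, and hence for all $N$. Put $d:=\dim Y$. Since $Y\times\Aff^N$ is affine over $Y$, sheaves on $\Y_N$ have no cohomology above degree $d$. Thus on $\Y_N$ we have
\begin{equation}
\label{eqn:crude}
\tp\big(C_L(F)\big)\leq\tp(F)+d.
\end{equation}

On $X_N$, taking $L$ sufficiently ample lowers the top degree. We need a choice of $L$ that works for all large $N$ at once. For this we bound the number of rows of the Schur powers that occur, a device familiar from the work of Snowden \cite{Snowden}.

\begin{lemma}
\label{lem:uniform}
Let $\mathfrak{F}$ be a finite set of objects of $D(\Y_0)$, and let $k\geq 1$. There are integers $0<m_1<\dots<m_k$ such that the line bundles $L_i:=\sA^{m_i}$ satisfy the following for every $N\geq k+1$:
\begin{enumerate}
\item[\one] $\Ext^p_{\Y_N}(L_i,L_j)=0$ for $p>0$ and $i<j$;
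\item[\two] $\tp\big(C_{L_k}\cdots C_{L_1}(F)|_{X_N}\big)\leq\tp(F)-k$ for all $F\in\mathfrak{F}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first treat $N=n:=k+1$. Let $F\in D(\Y_n)$. Since each $\alpha_q$ is positive, Proposition~\ref{prop:HL}\four\ gives $\RGamma(\Y_n,F\otimes\sA^m)\cong\RGamma(X_n,F\otimes\sA^m)$ for large $m$. For large $m$ the cohomology sheaves of $F\otimes\sA^m$ on $X_n$ are also globally generated and have no higher cohomology. Therefore
\[
\tp\big(C_{\sA^m}(F)|_{X_n}\big)\leq\tp(F|_{X_n})-1.
\]
Choosing $m_1,\dots,m_k$ large in succession gives \one\ and \two\ for $N=n$. By \eqref{eqn:sections}, statement \one\ then holds for every $N$.

To prove \two\ for $N>n$, work equivariantly for $\GL(W)$. Let $\mathcal{P}_i$ be the triangulated category generated by the objects $F\otimes\mathbb{S}^\lambda W$, where $F\in D(\Y_0)$ and the partition $\lambda$ has at most $i$ rows. By \eqref{eqn:sections} and Pieri's rule, the cohomology of an object of $\mathcal{P}_i$ is a sum of Schur powers of $W$ with at most $i+1$ rows. So $C_L$ maps $\mathcal{P}_i$ to $\mathcal{P}_{i+1}$.

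Let $H\cong\Gm$ be the subgroup of $\GL(W)$ that scales $z_{n+1},\dots,z_N$ and fixes the other coordinates. For $P\in\mathcal{P}_i$, let $\rho(P)$ be the $H$-invariant part of the restriction of $P$ to $\Y_n=\{z_{n+1}=\dots=z_N=0\}$. The restriction map
\[
\RGamma(\Y_N,P)^H\longrightarrow\RGamma(\Y_n,\rho(P))
\]
is an isomorphism on the generators of $\mathcal{P}_i$, and hence on all of $\mathcal{P}_i$. It follows that $\rho(C_L(P))\cong C_L(\rho(P))$. Thus $P:=C_{L_k}\cdots C_{L_1}(F)$ lies in $\mathcal{P}_k$, and $\rho(P)$ is the corresponding object on $\Y_n$.

Every $\GL(W)$-orbit in $X_N$ contains a point $x$ with $z_2=\dots=z_N=0$, and such a point lies in $X_n$. The group $\GL(N-1)$ acting on $z_2,\dots,z_N$ acts on the fibre of $P$ at $x$. By the branching rule, the cohomology of this fibre is a sum of Schur powers of $\CC^{N-1}$ with at most $k$ rows. Each has nonzero $H$-invariants, since these form the corresponding Schur power of $\CC^{n-1}=\CC^k$. So the fibres of $P$ and $\rho(P)$ at $x$ are nonzero in the same degrees, and \two\ follows from the case $N=n$.
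\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We choose constants in the following order. Put $k:=4a$, and choose $M_0\geq 1$ such that
\[
M_0\alpha_p+\eta_p-\xi_p\geq 4a+kd\quad\text{for all }p.
\]
Join $0$ to $M_0\alpha$ by the translates of the first basic path by $\sO,\sA,\dots,\sA^{M_0-1}$. Call the objects $\Delta_j$ of this path \emph{initial}. Apply Lemma~\ref{lem:uniform} to the finite set of complexes $\Delta_j^\vee$ with $\Delta_j$ initial, obtaining $L_i=\sA^{m_i}$. Finally choose $M>\max\{M_0,m_k\}$. We prove the theorem for
\[
N\geq\max\{(M+1)b,\;k+1\}.
\]

Join $0$ to $\delta_N$ through the points
\[
0,\qquad M\alpha,\qquad Mb\bone,\qquad(N-b)\bone,\qquad\delta_N,
\]
using translates of the four basic paths, in order, by line bundles of the form $\sA^i\otimes\ell^j$. By \eqref{eqn:window} we obtain a full exceptional sequence $(\Delta_j)$ on $X_N$, and we may compute morphisms and mutations on $\Y_N$. The sequence contains $\sO,\sA,\dots,\sA^{M-1}$ in this order, so it contains $L_1,\dots,L_k$. It begins with the initial objects, and every other member has $c_j\geq 4a+kd$.

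The right mutation $R_L(\Delta)=\Cone\big(\Delta\to\RHom(\Delta,L)^\vee\otimes L\big)[-1]$ satisfies $R_L(\Delta)^\vee\cong C_L(\Delta^\vee)$. It fixes any object that comes after $L$ in an exceptional sequence. Move $L_1$ to the first position by right mutations, then $L_2$ to the second position, and so on. The result is a full exceptional sequence consisting of $L_1,\dots,L_k$ followed by the objects
\[
\Delta'_j:=R_{L_k}\cdots R_{L_1}(\Delta_j),\qquad\Delta_j\notin\{L_1,\dots,L_k\}.
\]
Each $\Delta'_j$ differs from $\Delta_j$ by an object generated by $L_1,\dots,L_k$. By \eqref{eqn:dual}, the dual of $\Delta'_j$ in the new sequence is therefore still $\Delta_j^\dagger$.

We check the hypothesis of Lemma~\ref{lem:criterion} on $X_N$. If $\Delta_j$ is initial, Lemma~\ref{lem:uniform}\two\ and Proposition~\ref{prop:depth} give
\[
\tp(\Delta_j'^{\,\vee})+\tp(\Delta_j^\dagger)\leq(a-k)+3a=0.
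\]
If $\Delta_j$ is not initial, \eqref{eqn:crude} and Proposition~\ref{prop:depth} give
\[
\tp(\Delta_j'^{\,\vee})+\tp(\Delta_j^\dagger)\leq(a+kd)+(3a-c_j)\leq 0.
\]
Finally, $(L_1,\dots,L_k)$ is a strong exceptional sequence by Lemma~\ref{lem:uniform}\one. Left mutation through any $L_j$ therefore preserves the class of objects built from the $L_{j'}[p]$ with $p\geq 0$. So the dual of $L_i$ in the new sequence has top degree at most $0$, while $\tp(L_i^\vee)=0$. Lemma~\ref{lem:criterion} now provides a tilting bundle on $X_N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:other}]
For \one, let $V\git G$ be the Cox presentation, linearised by an ample class, and let $\chi$ be the degree of the chosen variable. For a torus, the semistability and the stabiliser of a point depend only on the set of degrees of its nonzero coordinates. Hence $G$ acts freely on the semistable locus of $V_1$. The degrees still lie in an open half-space, so $X_1$ is a smooth projective toric variety, and so is each fixed component. Kawamata \cite{Kawamata} constructs a full exceptional sequence on any such variety. His sequence contains a line bundle, because it is built up from a point along a toric minimal model programme, and the embedding at each stage preserves the structure sheaf up to a twist. Thus Theorem~\ref{thm:main} applies.

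For \two, take $V=Y$ and $G=\Gm$, with $\chi$ the identity character. Twist an ample linearisation by a high power of $\chi$, so that $U=Y$ and $U_0=\varnothing$. Then $X_1\cong Y$, the fixed components are points, and $X_N$ is the stated bundle.
\end{proof}

\section{Moduli of quiver representations}
\label{sec:quivers}

We now apply Theorem~\ref{thm:main} to quivers. Take $V=\operatorname{Rep}(Q,r)$ and $G=\prod_{i\neq 0}\GL(r_i)$, linearised by a multiple of the generic weight $\theta$. Let $\chi$ be the projection to the factor at $v$. Then $X_N=\M_\theta(Q[N],r)$. Since $\theta$ is generic and $Q[1]$ is acyclic, $G$ acts freely on the semistable locus of $V_1$, and $X_1$ is projective.

\begin{lemma}
\label{lem:fixed}
Each component of the fixed locus in $X_1\setminus X_0$ is a product $\M_{\theta'}(Q,r')\times\M_{\theta'}(Q,r'')$, where $r=r'+r''$ and $r'_0=r''_v=1$. The weight $\theta'$ is generic for both $r'$ and $r''$, and it agrees with $\theta$ away from $0$ and $v$.
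\end{lemma}

\begin{proof}
A point of $X_1\setminus X_0$ is given by a representation $E$ of $Q$ and a nonzero map $z\colon E_0\to E_v$. If the point is fixed, then $\chi$ maps the stabiliser of $E$ in $G$ isomorphically onto $\Gm$. So $E=E'\oplus E''$, where $E'$ and $E''$ are uniquely determined indecomposable subrepresentations with $E'_0\neq 0$ and $E''_v\neq 0$. Conversely, any decomposition of $E$ that separates $0$ from $v$ makes the point fixed.

Let $r'$ and $r''$ be the dimension vectors of the summands. Define
\[
\theta'(e):=\theta(e)-\theta(r'')(e_v-e_0),
\]
so that $\theta'(r')=\theta'(r'')=0$. For $0<e<r'$, the value $\theta'(e)$ is $\theta(e)$ if $e_0=0$, and $\theta(e+r'')$ otherwise. For $0<e<r''$, it is $\theta(e)$ if $e_v=0$, and $\theta(e+r')$ otherwise. This proves genericity.

The subrepresentations of $(E,z)$ are the subrepresentations of $E$ whose dimension vectors satisfy $e_v\geq e_0$. If $(E,z)$ is $\theta$-stable, it follows that $\theta(r'')>0$, and the formulae above show that $E'$ and $E''$ are $\theta'$-stable. Conversely, suppose that these three conditions hold. Then $\theta'$ is positive on every subrepresentation of $E$ other than $0$, $E'$, $E''$ and $E$. On subrepresentations of $(E,z)$ we have $\theta\geq\theta'$, and $E'$ is not one of them. So $(E,z)$ is $\theta$-stable.

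We obtain a bijective morphism from a disjoint union of the stated products onto the fixed locus. It is an isomorphism because both sides are smooth and projective.
\end{proof}

For case \two\ of Theorem~\ref{thm:quiver} we need exceptional sequences in every chamber. These come from wall-crossing, together with the Quot formula of Toda \cite{Toda} and Jiang \cite{Jiang}, which we use in Jiang's form. Let $\sE$ be a perfect complex of rank $n\geq 0$ on a variety $B$, locally represented by vector bundles in degrees $-1$ and $0$. Let $\Gr(\sE,j)$ be its derived Grassmannian of rank $j$ quotients. Then
\begin{equation}
\label{eqn:quot}
D\big(\Gr(\sE,j)\big)=\Big\langle\tbinom{n}{i}\text{ copies of }D\big(\Gr(\sE^\vee[1],j-i)\big)\Big\rangle_{0\leq i\leq\min\{n,j\}}.
\end{equation}
For $i=\min\{n,j\}$, one of the embeddings is, up to a twist, pullback and pushforward through the incidence correspondence. This functor preserves the structure sheaf. Indeed, for $j\leq n$ it is pullback from $B$. For $j>n$, the correspondence is the Grassmannian over $\Gr(\sE,j)$ of rank $j-n$ quotients of a complex of rank $j-n$, and the derived Borel--Weil--Bott theorem recalled in \cite[Section~2.1]{Jiang} applies.

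\begin{proposition}
\label{prop:dynkin}
Let $Q$ be acyclic, and let $r$ be a dimension vector with $r_o=1$ for some vertex $o$. Suppose that the vertices with $r_i\geq 2$ span a disjoint union of Dynkin quivers. For generic $\theta$, the space $\M_\theta(Q,r)$ is empty or has a full exceptional sequence containing a line bundle.
\end{proposition}

\begin{proof}
We use induction on $\sum_ir_i$, and discard the vertices with $r_i=0$. Let $\langle-,-\rangle$ be the Euler form of $Q$, and set $\kappa(e):=\langle e,r\rangle-\langle r,e\rangle$. This is the weight that defines the anticanonical bundle. Perturb $\theta$ within its chamber to a real weight whose coordinates away from $o$ are linearly independent over $\QQ$, and follow the ray $\theta-t\kappa$ for $t\geq 0$.

The ray crosses finitely many walls. In the last chamber, the moduli space is empty, or it is unirational with nef canonical bundle and hence a point. It therefore suffices to deduce the statement for the space just before a wall from the statement for the space just after it.

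Let $\tau$ be the weight at the wall. By the choice of $\theta$, the dimension vectors that vanish at $o$ and are killed by $\tau$ are the multiples of one primitive vector $e\leq r$, and $\kappa(e)\neq 0$. Passing to the opposite quiver if necessary, we may assume that $n:=\kappa(e)>0$. For $f\in r+\ZZ e$, let $\M_+(f)$ and $\M_-(f)$ be the moduli spaces for small perturbations of $\tau$ that are positive and negative on $e$ respectively. The space before the wall is $\M_+(r)$, which we may assume to be nonempty, and the space after it is $\M_-(r)$.

\smallskip
\noindent\emph{Case 1: $e_i=r_i=1$ for some $i$.} A strictly $\tau$-semistable representation has exactly two stable factors, of dimensions $e$ and $r-e$. Put $Z:=\M_\tau(Q,e)\times\M_\tau(Q,r-e)$. The inductive hypothesis applies to both factors. If $Z$ is empty then $\M_+(r)=\M_-(r)$. If $\M_-(r)$ is empty then $\M_+(r)$ is a projective bundle over $Z$.

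Otherwise we have an elementary wall-crossing with centre $Z\times B\Gm$. The windows for $\M_+(r)$ and $\M_-(r)$ have positive lengths $-\langle r-e,e\rangle$ and $-\langle e,r-e\rangle$, which differ by $n$. By Ballard--Favero--Katzarkov \cite[Theorem~3.5.2]{BFK}, the category $D(\M_+(r))$ decomposes into $D(\M_-(r))$ and $n$ copies of $D(Z)$. If the smaller window is chosen to contain the weight $0$, then the embedding of $D(\M_-(r))$ preserves the structure sheaf.

\smallskip
\noindent\emph{Case 2: $e$ is supported on the vertices with $r_i\geq 2$.} By Gabriel's theorem there is at most one $\tau$-stable representation $A$ with $A_o=0$. If there is none, then $\M_+(r)=\M_-(r)$. Otherwise $A$ has dimension $e$ and $\Ext^1(A,A)=0$, and $A$ is a simple object of the abelian category of $\tau$-semistable representations. The space $\M_+(f)$ parametrises the objects $E$ of this category with dimension $f$ and $\Hom(E,A)=0$. Similarly, $\M_-(f)$ parametrises those with $\Hom(A,E)=0$.

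Put $p:=-\langle r,e\rangle$. This is $\dim\Ext^1(E,A)$ for $E\in\M_+(r)$, so $p\geq 0$. The space $B:=\M_+(r+pe)$ parametrises objects $F$ with $\RHom(F,A)=0$. Let $\sE$ be the complex on $B$ with fibres $\RHom(A,F)^\vee$; it has rank $n$. For a subspace $K\subseteq\Hom(A,F)$, the map $K\otimes A\to F$ is injective because $A$ is simple. Its cokernel $E$ satisfies $\Hom(E,A)=0$ and $\Ext^1(E,A)\cong K^\vee$, and $F$ is recovered as the universal extension of $E$ by $A$. Both constructions work in families, so on underlying classical schemes
\begin{equation}
\label{eqn:plus}
\Gr(\sE,j)\cong\M_+\big(r+(p-j)e\big).
\end{equation}

The left mutation $F':=\Cone\big(\RHom(A,F)\otimes A\to F\big)$ is again a $\tau$-semistable representation, since $\Hom(A,F)\otimes A\to F$ is injective. It satisfies
\[
\RHom(A,F')=0,\qquad\RHom(F',A)^\vee\cong\RHom(A,F)[1].
\]
This mutation identifies $B$ with $\M_-(r+(p-n)e)$, and right mutation gives the inverse. Taking kernels of the surjections $F'\to K^\vee\otimes A$ for $K\subseteq\Hom(F',A)$ now gives the dual of \eqref{eqn:plus}:
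\begin{equation}
\label{eqn:minus}
\Gr(\sE^\vee[1],j)\cong\M_-\big(r+(p-n-j)e\big).
\end{equation}

A nonempty space $\M_\pm(f)$ has dimension $1-\langle f,f\rangle$. In \eqref{eqn:plus} and \eqref{eqn:minus} this equals $\dim B+j(n-j)$ and $\dim B-j(n+j)$ respectively. These are the virtual dimensions, so the derived Grassmannians are classical. Applying \eqref{eqn:quot} with $j=p$ decomposes $D(\M_+(r))$ into copies of the categories $D\big(\M_-(r-(n-i)e)\big)$ with $i\leq n$. Each of these spaces is either $\M_-(r)$ or has a smaller dimension vector. So $\M_+(r)$ has a full exceptional sequence, and by the comment after \eqref{eqn:quot} it can be chosen to contain a line bundle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quiver}]
The generic weights fall into finitely many chambers, independently of $N$, so we may fix $\theta$. If $X_N$ is nonempty then so is $X_1$. By Theorem~\ref{thm:main}, it suffices to show that each factor in Lemma~\ref{lem:fixed} has a full exceptional sequence containing a line bundle. In case \two\ this is Proposition~\ref{prop:dynkin}.

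In case \one, the weight $\theta'$ is positive at every vertex of the support of $r'$ except $0$. A representation of dimension $r'$ is then stable exactly when it is generated at $0$. So $\M_{\theta'}(Q,r')$ is a quiver flag variety for the support of $r'$, with source $0$. Likewise $\M_{\theta'}(Q,r'')$ is a quiver flag variety with source $v$. Both have full exceptional sequences containing the structure sheaf by \cite[Theorem~4.5]{Craw}.
\end{proof}

\begin{example}
\label{exa:small}
Let $Q$ have vertices $0,v,1,2,3$, with two arrows from each of $0$ and $v$ to each of $1,2,3$. Take $r=(1,1,1,1,1)$ and $\theta=(-3,-3,2,2,2)$. The unstable locus has codimension at least two, so $\M_\theta(Q[N],r)$ has Picard number four. Its nef cone is given by the six inequalities
\[
\theta_j\leq-\theta_v\leq\theta_i+\theta_j,\qquad i\neq j\text{ in }\{1,2,3\}.
\]
The facet $\theta_j=-\theta_v$ contracts the locus where the arrows from $0$ to $j$ and from $0$ to $v$ vanish, which has codimension $N+2$. The facet $\theta_i+\theta_j=-\theta_v$ contracts the locus where the arrows from $v$ to the third vertex vanish, which has codimension two. Every extremal contraction is therefore small. In particular, this variety is neither a Grassmann bundle nor the blowup of a smooth projective variety along a smooth centre. By Theorem~\ref{thm:quiver} it has a tilting bundle for all large $N$.
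\end{example}

\begin{remark}
Conditions \one\ and \two\ of Theorem~\ref{thm:quiver} are used only to produce exceptional sequences on the factors in Lemma~\ref{lem:fixed}. The conclusion holds for any $Q$, $r$ and $\theta$ for which those factors have full exceptional sequences containing a line bundle. The size of $N$ is used in an essential way, to fit the line bundles $L_1,\dots,L_k$ into a single exceptional sequence. We do not know how to remove that hypothesis.
\end{remark}

\end{document}
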